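\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\lbc}{\mathrm{lbc}}
\newcommand{\lbp}{\mathrm{lbp}}

\begin{document}

\title{Local Biclique Covers and Partitions of Kautz Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{local biclique partition number} $\lbp(G)$ is the smallest $r$ for which the edges of $G$ can be split into complete bipartite subgraphs so that each vertex lies in at most $r$ of them. Pinto proved that a graph covered by $m$ complete bipartite subgraphs, at most two at each vertex, can have $\lbp(G)\geq \frac12\log_2\frac{m-1}{3}$.

We give a short proof of this theorem from first principles, with the slightly better bound $\frac12\log_2(m-1)$. It consists of one random experiment on the Kautz graph of two-letter words. Separately, a rank computation on the same graph gives $\ln m-\frac32$, which has the best known leading term.
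\end{abstract}

\section{Introduction}

\subsection{Local covers and partitions}

A \emph{biclique} of a simple graph $G$ is a complete bipartite subgraph, not necessarily induced. A family of bicliques is a \emph{cover} of $G$ if every edge lies in at least one member, and a \emph{partition} if every edge lies in exactly one. An \emph{$m$-cover} is a cover with at most $m$ members. A cover or partition is \emph{$r$-local} if no vertex belongs to more than $r$ members. We write $\lbc(G)$ (resp.\ $\lbp(G)$) for the smallest $r$ such that $G$ has an $r$-local cover (resp.\ partition). Throughout, $\log$ has base 2 and $[m]=\{1,\dots,m\}$.

The two measures agree on complete graphs: the work of Hansel \cite{hansel} and of Katona and Szemer\'edi \cite{ks} gives $\lbc(K_n)=\lbp(K_n)=\lceil\log n\rceil$. In general, however, no function of $\lbc$ bounds $\lbp$. The main theorem of Pinto \cite[Theorem 6]{pinto} states that for every $m\geq2$, some graph $G$ with a 2-local $m$-cover satisfies
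\begin{equation}\label{pintobound}
\lbp(G)\geq\frac12\log\Big(\frac{m-1}{3}\Big).
\end{equation}

Pinto's proof begins with a case analysis of the bicliques through an edge that is covered twice, which produces stars and copies of $K_{2,2}$. These edges are then coloured, the copies of $K_{2,2}$ are pruned away, and the partition is converted into a partition of a \emph{crown graph}, that is, $K_{t,t}$ minus a perfect matching. Finally, the crown graph is collapsed to $K_t$ and the result on complete graphs is quoted. Recently King, Magnan and Palmer \cite{kmp} raised the coefficient $\frac12$ in \eqref{pintobound} to $\ln2$. They prove a better bound for crown graphs and substitute it into Pinto's reduction.

\subsection{A direct approach}

In Section 2 we prove \eqref{pintobound}, without the factor 3. There is no classification of bicliques, no pruning and no passage to another graph, and no earlier result is used. The only structural input is that two particular words are not adjacent.

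Several ingredients are borrowed. Our graph is an induced subgraph of Pinto's, and we follow him in looking at the edges covered twice and in averaging over the $m$ covering bicliques. Striking out a random class of each biclique is the standard way to prove the bound of Hansel and of Katona and Szemer\'edi; see for instance \cite{bs}. Our contribution is to choose the graph and the events so that this experiment can be run on the original partition.

Section 3 is a supplement, and is not needed for \eqref{pintobound}. It shows that the coefficient $\ln 2$ can also be reached without Pinto's reduction.

\section{Separating $\lbp$ from $\lbc$}

\begin{theorem}\label{main}
For every $m\geq2$ there is a graph $D_m$ that has a 2-local $m$-cover and satisfies $\lbp(D_m)\geq\frac12\log(m-1)$.
\end{theorem}

The vertices of $D_m$ are the words $ij$, where $i$ and $j$ are distinct letters from $[m]$. Two words are adjacent when one of them begins with the last letter of the other:
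\[
ij\sim kl \quad\Longleftrightarrow\quad j=k\ \text{ or }\ l=i.
\]
This is the undirected Kautz graph on words of length two. Let $B_i$ be the biclique joining the words that begin with $i$ to the words that end with $i$. Then $B_1,\dots,B_m$ cover $D_m$, and $ij$ lies only in $B_i$ and $B_j$, so this is a 2-local $m$-cover.

\begin{proof}[Proof of Theorem \ref{main}]
Take an $r$-local partition of $D_m$, and let $P_{ij}=P_{ji}$ be its biclique containing the edge $\{ij,ji\}$. Each biclique of the partition independently picks one of its two classes, with equal probability, and \emph{strikes} the vertices in that class. Consider the events
\[
E_{ij}:\quad\text{no biclique strikes $ij$, and no biclique other than $P_{ij}$ strikes $ji$.}
\]
At most $2r-1$ bicliques contain $ij$ or $ji$, since $P_{ij}$ contains both. Of these, $P_{ij}$ has a class avoiding $ij$. Each of the others has a class avoiding both $ij$ and $ji$, as otherwise it would cover the edge $\{ij,ji\}$ a second time. If all these classes are picked then $E_{ij}$ occurs, so
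\[
\Pr(E_{ij})\geq2^{1-2r}.
\]
Call the word $ij$ \emph{good} if $E_{ij}$ is disjoint from $E_{ik}$ for every $k\notin\{i,j\}$.

\begin{claim}
At least one of $ij$ and $ji$ is good.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $ij$ is not good, and take an outcome in $E_{ij}\cap E_{ik}$, where $k\notin\{i,j\}$. The biclique containing the edge $\{ik,ji\}$ strikes one of its two ends. By $E_{ik}$ that end is $ji$, and so by $E_{ij}$ the biclique is $P_{ij}$. Hence $ik$ is in the same class of $P_{ij}$ as $ij$.

If $ji$ is not good either, then by symmetry some word $jl$ with $l\notin\{i,j\}$ is in the same class of $P_{ij}$ as $ji$. So $ik$ and $jl$ are in opposite classes. This is impossible, because $k\neq j$ and $l\neq i$ mean that they are not adjacent.
\end{proof}

Thus at least half of the $m(m-1)$ words are good, and some $(m-1)/2$ or more good words share their first letter. Their events are pairwise disjoint, so $\frac{m-1}{2}\cdot2^{1-2r}\leq1$. This says that $r\geq\frac12\log(m-1)$.
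\end{proof}

\section{Bounding $\lbp(D_m)$ by rank}

A different argument gives a better constant, and even bounds the average number of bicliques at a vertex. The idea of subtracting the large bicliques from a matrix of low rank, and comparing rank with the Frobenius norm, is due to King, Magnan and Palmer \cite{kmp}. They apply it to crown graphs, in the language of set pair systems. We apply it to $D_m$ itself, and replace their majorization step by an integral.

We write $|B|$ and $e(B)$ for the numbers of vertices and edges of a biclique $B$, and $N=m(m-1)$ for the number of vertices of $D_m$.

\begin{theorem}\label{rank}
For $m\geq 2$, every biclique partition $\pi$ of $D_m$ satisfies $\sum_{B\in\pi}|B|\geq N(\ln m-\frac32)$. In particular, $\lbp(D_m)\geq\ln m-\frac32$.
\end{theorem}

\begin{proof}
Let $A(H)$ be the $N\times N$ adjacency matrix of a subgraph $H$ of $D_m$, and let $R$ be the permutation matrix of the reversal $ij\mapsto ji$. The $B_i$ cover each edge $\{ij,ji\}$ twice and every other edge once, so $\sum_iA(B_i)=A(D_m)+R$.

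Fix a real number $t\geq1$, and call $B\in\pi$ \emph{large} if $e(B)>t^2$ and \emph{small} otherwise. Let $k$ be the number of large bicliques, and let $S$ be the sum of $A(B)$ over the small ones. The matrix of a biclique has rank at most 2, so
\[
S+R=\sum_{i=1}^mA(B_i)-\sum_{B\text{ large}}A(B)
\]
has a kernel of dimension at least $N-2m-2k$. On this kernel, $S-(t-1)R$ acts as $-tR$, which multiplies lengths by $t$. Now the sum $\|M\|^2$ of the squared entries of a matrix $M$ equals the sum of $|Mx|^2$ over any orthonormal basis. Choosing a basis that extends one of the kernel, we obtain
\[
t^2(N-2m-2k)\leq\|S-(t-1)R\|^2\leq\|S\|^2+(t-1)^2N,
\]
where the second inequality holds because $S$ and $R$ have non-negative entries. As $\pi$ is a partition, $\|S\|^2=2\sum_{B\text{ small}}e(B)$. Rearranging and dividing by $2t^2$ gives
\[
N\Big(\frac1t-\frac1{2t^2}\Big)\leq m+\sum_{B\in\pi}\min\Big\{1,\frac{e(B)}{t^2}\Big\}.
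\]
Integrate this over $1\leq t\leq m$. By the AM--GM inequality for the two class sizes of $B$,
\[
\int_0^\infty\min\Big\{1,\frac{e(B)}{t^2}\Big\}\,dt=2\sqrt{e(B)}\leq|B|.
\]
Hence $N(\ln m-\frac12)\leq N+\sum_{B\in\pi}|B|$. Finally, if $\pi$ is $r$-local then $\sum_{B\in\pi}|B|\leq rN$.
\end{proof}

In the other direction, Pinto \cite{pinto} bounds $\lbp(G)$ by $2\lceil\log(m-1)\rceil+2$ for every $G$ with a 2-local $m$-cover. So $\lbp(D_m)$ has order $\log m$, and it remains to find the constant.

\begin{question}
Does $\lbp(D_m)/\log m$ tend to a limit, and if so, is that limit greater than $\ln2$?
\end{question}

\end{document}
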